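# Hadwiger's conjecture for connected claw-free graphs with independence number at least three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every connected claw-free graph G with α(G) ≥ 3 has a complete minor on χ(G) vertices. The recently announced counterexamples to Hadwiger's conjecture have independence number two, and so are claw-free. Our theorem shows that every connected claw-free counterexample has independence number two. The proof uses the Chudnovsky–Seymour decomposition to reduce to basic classes, and then builds the minors directly.

## 1. Introduction

Graphs are finite and simple. Let h(G) be the largest t such that K_t is a minor of G. Hadwiger conjectured that h(G) ≥ χ(G). For claw-free graphs, the following were known.

- The conjecture holds for line graphs of multigraphs (Reed and Seymour [13]). More generally, it holds for *quasi-line* graphs, in which every neighbourhood is a union of two cliques (Chudnovsky and Fradkin [2]).
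- Every claw-free graph satisfies h ≥ 2χ/3 (Chudnovsky and Fradkin [3]). Carter and Yip [1] record this in 2026 as the best partial result.
- Every connected claw-free graph with α ≥ 3 satisfies h ≥ |V|/α (Fradkin [9]).

A 2026 preprint of OpenAI [12] disproves the conjecture with graphs of independence number two. We prove the conjecture for all other connected claw-free graphs. Following [7], call a graph *tame* if it is an induced subgraph of a connected claw-free graph with α ≥ 3.

**Theorem 1.** *Every tame graph G satisfies h(G) ≥ χ(G). In particular, this holds for every connected claw-free graph with α(G) ≥ 3.*

For these graphs, this improves the factor 2/3 of [3] to 1, and replaces |V|/α in [9] by χ. By [12], which our proof does not use, the hypothesis α ≥ 3 cannot be dropped. Neither can connectivity, since one may add an isolated vertex to a counterexample. Applying the theorem to components gives the following.

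**Corollary 2.** *A hereditary class of claw-free graphs satisfies Hadwiger's conjecture if and only if its members with α ≤ 2 do.*

**Method.** We follow the scheme that Hermelin, Mnich, van Leeuwen and Woeginger [10] used for domination:

1. Simplify homogeneous pairs of cliques without changing the parameter.
2. Replace a strip by a small gadget that captures its behaviour at its ends.
3. Solve the basic classes of the Chudnovsky–Seymour decomposition.

Here the gadgets must also be minors. Moreover, the pieces with α = 3, which are trivial for domination, are the main difficulty. We handle them by showing that induced 6-cycles are reducible, and by a rooted-minor lemma (Lemma 5).

## 2. Notation and cited results

We write x ~ y if x and y are adjacent. A *triad* is a stable set of size three, and a *hexagon* is an induced 6-cycle. A claw with centre x and leaves p, q, r is written (x; p, q, r). An *antimatching* is a set of disjoint nonadjacent pairs. A graph is *three-cliqued* if its vertex set is partitioned into three cliques, possibly empty.

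Two disjoint vertex sets *touch* if an edge joins them. A *model* of order t is a family of t disjoint, connected, pairwise touching sets, called *branch sets*. A model is *neat* if each branch set is either a singleton or not a clique.

A *homogeneous pair* (U,V) consists of two disjoint cliques, possibly empty, such that every other vertex is complete or anticomplete to U, and complete or anticomplete to V. It is *reduced* if there are U′ ⊆ U and V′ ⊆ V such that the U–V edges are exactly the pairs in U′ × V′.

A graph is *k-critical* if it has chromatic number k and all its proper induced subgraphs are (k−1)-colourable. Such a graph is connected, has minimum degree at least k−1, and has no clique cutset.

We use four known facts.

**(F1)** (Kőnig.) Let D be a union of two cliques and K a maximum clique in D. A maximum antimatching in D has |D|−|K| pairs. It covers D∖K, and each pair has exactly one vertex in K.

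**(F2)** (Gallai.) A k-critical graph with connected complement has at least 2k−1 vertices. If also α ≤ 2, it has exactly 2k−1, as is seen by colouring it with one vertex deleted.

**(F3)** [2] Quasi-line graphs satisfy h ≥ χ.

**(F4)** (Chudnovsky and Seymour [8].) Let F have n vertices and α(F) ≤ 2.

- (a) If n is odd and ω(F) ≥ (n+3)/4, then h(F) ≥ (n+1)/2.
- (b) Suppose F is not the five-wheel, n ≥ 3s, F is s-connected, and F has an antimatching of size s. Suppose also that n − |Q| + μ(Q) ≥ 2s for every clique Q, where μ(Q) counts the vertices outside Q with both a neighbour and a non-neighbour in Q. Then F has s disjoint induced three-vertex paths.

### Trigraphs

In a *trigraph*, each pair of vertices is strongly adjacent, strongly antiadjacent or semiadjacent, and the semiadjacent pairs are disjoint. A semiadjacent pair counts as both adjacent and antiadjacent.

A graph is a *thickening* of a trigraph J if its vertex set is partitioned into nonempty cliques X_v (v ∈ V(J)), called *bags*, as follows. The bags X_u and X_v are complete, anticomplete, or neither, according as u and v are strongly adjacent, strongly antiadjacent, or semiadjacent. Since semiadjacent pairs are disjoint, triads and hexagons of J lift to triads and hexagons of the thickening.

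Three classes of trigraphs recur.

- A *line trigraph* of a graph F has vertex set E(F). Disjoint edges are strongly antiadjacent. Edges with a common end are adjacent, and strongly so if that end has degree at least three.
- A *long circular interval trigraph* has its vertices on a circle carrying a family of closed intervals. No two intervals share an endpoint and no three cover the circle. Two vertices are adjacent exactly when some interval contains both, and strongly so if one of them is in its interior.
- A trigraph is *antiprismatic* if it is claw-free and every four vertices include at least two strongly adjacent pairs.

### The structure theorems

By a *2-join* we mean a partition (V₀,V₁,V₂) of V(G), with disjoint nonempty sets Aᵢ, Bᵢ ⊆ Vᵢ for i = 1,2, such that:

- P = V₀ ∪ A₁ ∪ A₂ and Q = V₀ ∪ B₁ ∪ B₂ are cliques;
- every edge between different parts lies inside P or inside Q.

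The set V₀ may be empty. This includes the generalized 2-joins of [5, 10]. Their 1-joins give clique cutsets, and their hex-joins give three-cliqued graphs. The decomposition theorem therefore yields the following. In both theorems below we list only those features of the basic classes that we use.

**Theorem A** (Chudnovsky and Seymour [5], [6, 10.4]; see also [10, Section 2]). *Let G be a connected claw-free graph with no clique cutset and no 2-join. Then G is three-cliqued, or is a thickening of a claw-free trigraph in one of the classes S₀,…,S₇.*

- **S₀ and S₃** are the line trigraphs and the long circular interval trigraphs. Their thickenings are quasi-line graphs.
- **S₁** consists of the icosahedron, the icosahedron minus a vertex, and four ten-vertex trigraphs. In each of these four, a vertex v₂ is strongly adjacent to v₁, v₃, v₄ and has no other neighbours, and v₃ is strongly adjacent to v₁ and v₄.
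- **S₂** consists of trigraphs on v₁,…,v₁₃, where any of v₇, v₁₁, v₁₂, v₁₃ may be absent. The vertex v₇ is strongly adjacent to v₁, v₂, v₁₃. The vertex v₈ is strongly adjacent to v₄, v₅, v₁₃. The vertex v₁₃ is strongly adjacent to v₁, v₂, v₄, v₅. Apart from possibly v₇v₈, there are no other adjacent pairs at v₇, v₈ or v₁₃. The pairs v₁v₂ and v₄v₅ are strongly adjacent, since otherwise v₉ or v₁₀ would be the centre of a claw.
- Each member of **S₄ ∪ S₅** has a vertex whose closed neighbourhood is a strong clique.
- Each member of **S₆** is a union of three strong cliques.
- **S₇** is the class of antiprismatic trigraphs.

**Theorem B** (Chudnovsky and Seymour [6, 4.1]). *Let G be claw-free and three-cliqued, with cliques A, B, C. Then G can be partitioned into induced subgraphs G₁,…,G_r, called terms, as follows. Write Aᵢ = A ∩ V(Gᵢ), and similarly Bᵢ and Cᵢ.*

1. *For i < j, the pairs (Bᵢ,Aⱼ), (Cᵢ,Bⱼ), (Aᵢ,Cⱼ) are complete. An edge across (Aᵢ,Bⱼ), (Bᵢ,Cⱼ) or (Cᵢ,Aⱼ) has neither end in a triad.*
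2. *Each term is a thickening, respecting the three cliques, of a trigraph partitioned into three strong cliques. Up to permuting the cliques, this trigraph is in one of the classes TC₁,…,TC₅.*

In every class except TC₄, each vertex of the trigraph lies in a triad.

- **TC₁.** Line trigraphs of a graph F in which three pairwise nonadjacent vertices v₁, v₂, v₃ meet all edges. The three cliques are their stars. Each vᵢ has degree at least three, and for i ≠ j at most one vertex is adjacent to vᵢ but not to vⱼ.
- **TC₂.** Long circular interval trigraphs whose three cliques lie in three disjoint arcs.
- **TC₃.** Near-antiprismatic trigraphs. These have antiadjacent vertices a₀, b₀ in different cliques. Neither has a neighbour outside its own clique, except possibly the other.
- **TC₄.** Antiprismatic trigraphs.
- **TC₅.** Two sporadic families. In the first, the vertex v₈ has no neighbour outside its clique. Each member of the second has a hexagon v₁v₂pqv₇v₈ with p ∈ {v₃,v₄} and q ∈ {v₅,v₆}.

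## 3. Five lemmas

The first lemma is due to Chudnovsky and Fradkin [3] and to King and Reed [11].

**Lemma 3.** *If a claw-free graph G has a homogeneous pair (U,V) that is not reduced, then deleting some nonempty set of U–V edges gives a claw-free graph with the same chromatic number.*

*Proof.* Let K be a maximum clique in U ∪ V. Obtain G′ by deleting the U–V edges not inside K. At least one edge is deleted.

In a colouring of G′, at most |U|+|V|−|K| colours occur on both U and V. By (F1), we can permute colours within U and within V so that each of these colours lies on a nonadjacent pair of G. This gives a colouring of G.

A new claw in G′ has leaves u ∈ U and v ∈ V. Its third leaf lies outside U ∪ V, and by homogeneity so does its centre. Replacing u, v by a pair nonadjacent in G gives a claw in G, a contradiction. ∎

**Lemma 4.** *Let G be k-critical and c a vertex. Suppose N[c] is partitioned into W, U, V, where c ∈ W, every w ∈ W satisfies N[c] ⊆ N[w], and (U,V) is a homogeneous pair. Let K be a maximum clique in U ∪ V. Then G has a neat model of order k whose singletons are the vertices of W ∪ K.*

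*Proof.* Colour G−c with k−1 colours. Every such colouring uses all the colours on N(c). Hence exactly j = k−|W| colours occur on D = U ∪ V, and |D|−j of them occur twice there.

Fix a maximum antimatching of D. Permute colours within U and within V so that each repeated colour lies on one of its pairs. By (F1), j−|K| pairs remain. For each remaining pair xy, the colours of x and y each occur exactly once on N(c).

The vertices x and y lie in the same component of the subgraph in these two colours. Otherwise a Kempe exchange would free a colour for c. Take a shortest two-coloured x–y path. It has odd length at least three, and its interior avoids N[c]. Delete its unique end in K.

What remains is connected, is not a clique, and meets D. It touches every other vertex of D, by homogeneity, and every vertex of W. Different pairs use different colours, so these j−|K| sets are disjoint. Together with the singletons in W ∪ K they form the model. ∎

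The next lemma is the main tool for graphs with α = 3. Augmenting paths in the complement of a neighbourhood were used for a different purpose in [4].

**Lemma 5.** *Let α(Y) ≤ 2, let D ⊆ V(Y) be a union of two cliques, and let K be a maximum clique in D. Suppose Y is j-colourable and every j-colouring uses all j colours on D. Then Y has a neat model of order j whose singletons are the vertices of K and whose branch sets all meet D.*

*Proof.* Fix a j-colouring. The colour classes of size two inside D form a matching M of size |D|−j in the complement of Y[D]. By (F1), that complement contains j−|K| vertex-disjoint M-augmenting paths, and augmenting along all of them gives a maximum matching.

Let v₁,…,v₂ₜ be one of these paths. Consecutive vertices are nonadjacent in Y. Thus the odd-indexed vertices form a clique, as do the even-indexed ones.

We claim that the colour classes of v₁ and v₂ₜ have second vertices r and r′, and that r ~ r′. Any such second vertices lie outside D. If the claim fails, those that exist form a stable set, possibly empty. Replace the t+1 classes meeting the path by this stable set and the t pairs v₁v₂, v₃v₄, …. This gives a j-colouring with a colour absent from D, a contradiction.

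By (F1), K contains exactly one vertex from each of the pairs v₁v₂, v₃v₄, …. It contains no two consecutive vertices of the path. Hence, for some 0 ≤ i ≤ t, the path vertices outside K form two cliques

E = {v₂, v₄, …, v₂ᵢ} and O = {v₂ᵢ₊₁, v₂ᵢ₊₃, …, v₂ₜ₋₁}.

Put σ = E ∪ O ∪ {r,r′}. If E is nonempty, then r ~ v₂, because both are non-neighbours of v₁. Likewise, if O is nonempty, then r′ ~ v₂ₜ₋₁. So σ is connected.

The set σ contains a nonadjacent pair: rv₁ if i = 0, r′v₂ₜ if i = t, and v₂ᵢv₂ᵢ₊₁ otherwise. Since α(Y) ≤ 2, it touches every vertex outside it. The j−|K| sets σ are disjoint and meet D. Add the singletons in K. ∎

**Lemma 6.** *Let G be claw-free and k-critical, and let c lie in a triad. Suppose a set W containing c meets every triad, and N[c] ⊆ N[w] for all w ∈ W. Then G has a neat model of order k.*

*Proof.* The set W is a clique complete to D = N[c]∖W. Let {a,b,c} be a triad. Then a, b ∉ W. By claw-freeness, each vertex of D is nonadjacent to a or to b. As α(G−W) ≤ 2, the set D is a union of two cliques.

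Colour G−c with k−1 colours. Let Y be induced by the j = k−|W| colour classes that avoid W. Every j-colouring of Y uses all its colours on D ∩ V(Y), since otherwise we could colour c. Apply Lemma 5 to Y and D ∩ V(Y), and add the singletons in W. ∎

**Lemma 7.** *Let J be an antiprismatic trigraph with a triad. Every vertex outside a triad is strongly adjacent to two of its vertices and strongly antiadjacent to the third. Moreover, one of the following holds:*

- *two disjoint triads form a hexagon;*
- *some vertex lies in every triad and in no semiadjacent pair.*

*Proof.* The first assertion is immediate from the definition. It implies that two disjoint triads form a hexagon, and that distinct triads share at most one vertex.

Suppose all triads pairwise intersect. Let two distinct triads meet in c. A triad avoiding c would meet them in distinct vertices u and v. Then {c,u,v} would be a triad sharing two vertices with it, which is impossible. So c lies in every triad.

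A semiadjacent pair meeting a triad lies inside that triad, so c is in no such pair. If there is only one triad, one of its three vertices is in no semiadjacent pair. ∎

## 4. Three-cliqued graphs

Let G be three-cliqued with cliques A, B, C. A *cross edge* joins two different cliques, and its ends are *cross neighbours*. A model is *tidy* if each branch set is a singleton or meets at least two of the cliques. Neat models are tidy. Two disjoint sets that each meet two of the cliques always touch.

**Theorem 8.** *Every three-cliqued claw-free graph G has a tidy model of order χ(G).*

*Proof.* Take a counterexample with the fewest vertices, and then the fewest edges. It is k-critical, where k = χ(G). Its complement is connected, since otherwise we could combine tidy models of two parts complete to each other. By Lemma 3, every homogeneous pair whose members lie in two different cliques is reduced.

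### Step 1: G has a triad

Suppose α(G) ≤ 2. By (F2), G has 2k−1 vertices.

First suppose the union of two of the cliques, say D = B ∪ C, has no antimatching covering all its vertices. Let v be missed by a maximum antimatching of D, and let K be a maximum clique in D. By (F1), v ∈ K and K−v is a maximum clique in D−v.

In any (k−1)-colouring of G−v, all classes have size two, so all meet D−v. Lemma 5 gives a neat model of order k−1 with singletons K−v. The vertex v touches every branch set, since α(G) ≤ 2. Adding {v} gives a contradiction.

So the union of any two of the cliques is covered by an antimatching. Hence |A| = |B| = |C| = m, with m odd. Also m ≥ 3, since m = 1 would give a triad. Put s = (m+1)/2. Then k = m+s, and every vertex has at least s cross neighbours.

Some two cliques are joined by a matching of size s. Otherwise, by Kőnig's theorem, the three bipartite graphs of cross edges have vertex covers of size at most s−1. As m > 2(s−1), each clique has a vertex in none of these covers. Counting the cross neighbours of these three vertices shows that the covers have total size at least 3s, a contradiction.

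Say A and C are joined by such a matching. We check (F4b) for F = G[A ∪ C]. It is s-connected and has 2m ≥ 3s vertices. It is a union of two cliques, so it is not the five-wheel. It has an antimatching of size m, so every clique Q has |Q| ≤ m. If |Q| = m, every vertex outside Q has a non-neighbour in Q, so μ(Q) ≥ 1 by connectivity. Thus always 2m−|Q|+μ(Q) ≥ m+1 = 2s.

Therefore F has s disjoint induced three-vertex paths. Each touches every other vertex of G. With the singletons in B they form a neat model of order k, a contradiction.

### Step 2: a forbidden sequence of triangles

A triangle is *transversal* if it meets A, B and C. Two sets, each having one vertex in each clique, are *detached* if no cross edge joins a vertex of one to a vertex of the other.

There are no three pairwise detached transversal triangles aᵢbᵢcᵢ (i = 1,2,3). Indeed, they would be disjoint, and their union would be covered by the triads {a₁,b₂,c₃}, {a₂,b₃,c₁}, {a₃,b₁,c₂}. Deleting them lowers χ by at most three. Each triangle touches every other vertex, so we could add them as three branch sets to a tidy model of the rest.

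**Claim.** *There is no triad {a,b,c} with transversal triangles Δᵢ = {aᵢ,bᵢ,cᵢ} such that*

- *Δ₁ is detached from {a,b,c};*
- *Δ₂ is detached from {a₁,b,c};*
- *Δ₃ is detached from {a₁,b₂,c}.*

Here letters indicate cliques. By symmetry, the claim also holds with the cliques permuted.

Suppose such triangles exist. We have b₁ ≁ c₂, since otherwise (b₁; a₁,c₂,b) is a claw. Likewise c₁ ≁ b₂, because of (c₁; a₁,b₂,c).

If a₂ ~ b₁, then avoiding the claw (a₂; b₁,c₂,a) forces a ~ c₂. Avoiding (c₂; a,b₂,c) then forces a ~ b₂. If a₂ ~ c₁, the same conclusions follow with B and C interchanged. In either case, replace a₂ by a. This preserves the hypotheses, so we may assume that Δ₁ and Δ₂ are detached.

The following non-edges now follow in order.

| Non-edge | Claw that would otherwise occur |
|---|---|
| b₁c₃ | (b₁; a₁, b₂, c₃) |
| a₂c₃ | (a₂; a₁, b₂, c₃) |
| c₁b₃ | (c₁; a₁, b₃, c) |
| c₂a₃ | (c₂; a₃, b₂, c) |
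| a₃b₁ | (a₃; a₂, b₁, c₃) |
| b₃a₂ | (b₃; a₂, b₁, c₃) |
| c₁a₃ | (c₁; a₃, b₁, c) |
| c₂b₃ | (c₂; a₂, b₃, c) |

Thus the three triangles are pairwise detached, a contradiction. This proves the claim.

### Step 3: G has no hexagon

A hexagon has two consecutive vertices in each clique. Write it as a a′ b b′ c c′, with triads T = {a,b,c} and T′ = {a′,b′,c′}. Deleting it leaves a graph with a tidy model 𝓜 of order k−2. No split of the hexagon into two paths, each meeting at least two cliques, can extend 𝓜.

Consider the split into {b′,c} and {c′,a,a′,b}. It can fail only because a singleton x ∈ A of 𝓜 is anticomplete to {b′,c}. By rotation, 𝓜 has singletons x ∈ A, y ∈ B, z ∈ C with

x ≁ b′, c;  y ≁ c′, a;  z ≁ a′, b.

The split into {a,a′,b} and {b′,c,c′} also fails. So we may choose these singletons with z ≁ a or x ≁ c′. They form a transversal triangle Δ.

If x ~ c′, then y ~ a′, since otherwise (x; c′,a′,y) is a claw. By rotation, the pairs xc′, ya′, zb′ are all edges or all non-edges. Similarly, x ~ b forces z ~ a, because of (x; b,a,z). So xb, yc, za are all edges or all non-edges. Hence Δ is detached from T or from T′.

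We can now obtain another hexagon by one of the following exchanges.

- If Δ is detached from exactly one triad, replace any one vertex of that triad by the vertex of Δ in the same clique. For example, if that triad is T, then x a′ b b′ c c′ is a hexagon.
- If Δ is detached from both, replace both ends of any one of the three cross edges in the same way. For example, a x y b′ c c′ is a hexagon.

Repeat the argument with the new hexagon. Regard the hexagon as having six positions, initially unmarked. In each exchange use only unmarked positions, and mark them.

By Step 2, a triad from which the current triangle is detached has at most one marked position. So an exchange is always available: in the second case, at most two of the three cross edges have a marked end. The process therefore never stops, although there are only six positions. This is a contradiction.

### Step 4: some core vertex has no cross neighbour in the core

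The *core* is the union of all triads of G. Apply Theorem B.

If a triad has its vertices in Aᵢ, Bⱼ and Cₗ, then i ≤ j ≤ l ≤ i. So every triad lies in one term. Triads in different terms would form a hexagon. Thus the core lies in a single term, a thickening of a trigraph J. By Step 3, J has no hexagon.

*Case TC₄.* By Lemma 7, some vertex of J lies in every triad and in no semiadjacent pair. Any vertex of its bag will do.

*Case TC₅.* The trigraph is in the first family. Take a vertex in the bag of v₈.

*Case TC₁.* If F has a vertex of degree one, take a vertex in the bag of its edge. Otherwise, every two of v₁, v₂, v₃ have at least two common neighbours, and these three common neighbourhoods together contain at least three vertices. By Hall's theorem they have distinct representatives. So F has a 6-cycle and J has a hexagon, a contradiction.

For the last two cases we need an observation. Let u, v be semiadjacent in J, and let U, V be the sets of core vertices in their bags. Since u and v each lie in a triad of J, both ends of every non-edge between X_u and X_v lie in the core. Hence U is not complete to V, and the remaining vertices of the two bags are complete to U ∪ V. By Theorem B(1), (U,V) is a homogeneous pair of G. It is therefore reduced, say with subsets U′ and V′.

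*Case TC₃.* If a₀, b₀ are strongly antiadjacent, take a vertex in either bag. Otherwise, apply the observation to a₀, b₀ and take a vertex of (U∖U′) ∪ (V∖V′).

*Case TC₂.* Say A, B, C occur in clockwise order. Order the core vertices of each clique clockwise. For a semiadjacent pair u, v, with v in the clique following that of u, put U′ last in U and V′ first in V. Break other ties arbitrarily.

An interval containing vertices u ∈ A and v ∈ B of J contains the clockwise arc from u to v. Otherwise it contains C in its interior, and u lies in no triad. Consequently, for core vertices x, x′ ∈ A and y, y′ ∈ B,

(∗) if x ~ y, x ≤ x′ and y′ ≤ y, then x′ ~ y′.

The same holds for (B,C) and (C,A).

Let a⁻ and a⁺ be the first and last core vertices of A, and define b⁻, b⁺, c⁻, c⁺ similarly. Every core vertex has a core non-neighbour in each other clique. So (∗) shows that a⁻ has no core neighbour in B, and b⁺ has none in A. The rotated statements also hold.

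Suppose every core vertex has a cross neighbour in the core. Then a⁺ has one in B, so a⁺ ~ b⁻ by (∗). Likewise b⁺ ~ c⁻ and c⁺ ~ a⁻. Thus a⁻a⁺b⁻b⁺c⁻c⁺ is a hexagon, a contradiction.

### Step 5: conclusion

Let a be the vertex from Step 4, say a ∈ A. Let W be the set of core vertices in A. It meets every triad.

We show that N[a] ⊆ N[w] for each w ∈ W. Let {w,b,c} be a triad, with b ∈ B and c ∈ C. By the choice of a, the set {a,b,c} is also a triad. Let x be a cross neighbour of a, say x ∈ B. Then x is not in the core. As x is adjacent to a and b, claw-freeness gives x ≁ c. Since {w,x,c} is not a triad, x ~ w.

Lemma 6 now gives a neat model of order k, a contradiction. ∎

## 5. The icosahedron

An *inflation* of a graph replaces each vertex v by a clique X_v, possibly empty, again called a bag. Two bags are complete if their vertices are adjacent, and anticomplete otherwise.

**Proposition 9.** *Every inflation G of the icosahedron has a neat model of order at least χ(G) such that either all branch sets are singletons, or the singletons meet at least two bags.*

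*Proof.* The icosahedron I is 4-colourable and has α(I) = 3. Every neighbourhood in I is a 5-cycle. Its automorphism group is transitive on edges and on induced three-vertex paths.

Given any edge uv, we can label I so that its edges are uv, ab, a₁a₂, b₁b₂ and, for i = 1,2, those joining

- sᵢ to u, v, aᵢ, bᵢ, tᵢ;
- aᵢ to u, a, tᵢ;
- bᵢ to v, b, tᵢ;
- tᵢ to a, b.

The vertices anticomplete to the path a₁s₁b₁ are the adjacent vertices s₂ and t₂. So in G, the vertices anticomplete to any induced three-vertex path form a clique. Therefore:

(∗∗) Any two disjoint connected sets of G that are not cliques touch.

We use induction on |V(G)|, and may assume that G is nonempty and critical. Let Z be the set of vertices of I with empty bags.

Suppose Z contains an edge. Then some face has exactly two vertices in Z. Otherwise, passing from face to adjacent face would give Z = V(I). Let c be the third vertex of that face. Its neighbours outside Z lie in an induced path d₁d₂d₃. Apply Lemma 4 to a vertex of X_c. Take W to be the union of the bags of c and d₂, and take U, V to be the bags of d₁ and d₃. If the resulting model has a non-singleton branch set, then K is nonempty, so the singletons meet two bags.

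Now suppose Z is stable. Choose a set R with one vertex in each nonempty bag, and identify G[R] with I−Z. This graph has at least nine vertices and minimum degree at least three. By induction, G−R has a suitable model 𝓜 of order at least χ(G)−4.

Let K ⊆ R be the clique of vertices whose bags contain a singleton of 𝓜. If |K| ≤ 1, then 𝓜 consists of singletons, and we enlarge K to an edge of G[R]. In all cases, the vertices of K can be added to 𝓜 as singletons.

By (∗∗), it remains to find 4−|K| disjoint connected non-cliques in R∖K, each touching every vertex of K.

If |K| = 3, take R∖K. It is connected because G has no clique cutset. It has at least six vertices, so it is not a clique. It touches every vertex of K by the degree bound.

If K = {u,v}, use the labelling above. For each i = 1,2, take the first applicable set:

1. {aᵢ,sᵢ,bᵢ}, if it avoids Z;
2. {aᵢ,tᵢ,bᵢ}, if sᵢ ∈ Z;
3. {sᵢ,tᵢ,a}, if aᵢ ∈ Z;
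4. {sᵢ,tᵢ,b}, if bᵢ ∈ Z.

Each is an induced path touching u and v, and it avoids Z because Z is stable. The two chosen sets are disjoint, since Z contains neither of the edges a₁a₂ and b₁b₂. ∎

## 6. Proof of Theorem 1

Let G be a tame counterexample with the fewest vertices, and then the fewest edges. Put k = χ(G), q = k−1 and n = |V(G)|. As before, G is k-critical and its complement is connected. Also ω(G) ≤ q, so no vertex has a clique as its neighbourhood. By Theorem 8, G is not three-cliqued.

### Step 1: α(G) ≥ 3, and every homogeneous pair is reduced

Suppose α(G) ≤ 2. Let G* be a connected claw-free graph with a triad that contains G as an induced subgraph. Choose a maximal set Z ⊇ V(G) containing no triad of G*.

Some vertex c ∉ Z has a neighbour d ∈ Z. By maximality, there is a triad {c,a,b} with a, b ∈ Z. Put D = N(c) ∩ Z and E = Z∖D.

Each vertex of D has exactly one neighbour in each nonadjacent pair of E. It has at least one because Z has no triad, and at most one by claw-freeness. Thus E is a union of two cliques, the neighbours and the non-neighbours of d. Also D is a union of two cliques, the non-neighbours of a and those of b.

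Write D′ = D ∩ V(G) and E′ = E ∩ V(G). Since G is not three-cliqued, E′ contains a nonadjacent pair u, v. The set D′ ∪ {u,v} is then covered by two cliques: u with its neighbours in D′, and v with its neighbours in D′. Hence

4ω(G) ≥ (|D′|+2) + |E′| = n+2.

By (F2), n = 2k−1 is odd, so 4ω(G) ≥ n+3. Now (F4a) gives h(G) ≥ k, a contradiction.

Suppose some homogeneous pair is not reduced. Lemma 3 gives a proper spanning claw-free subgraph with chromatic number k. It has α ≥ 3, and it is connected because G is critical. So it is a smaller tame counterexample, a contradiction.

### Step 2: G has no 2-join

Suppose it has one, with the notation of Section 2. By Menger's theorem, there are a set S meeting all P–Q paths and |S| disjoint P–Q paths. Each of these paths has exactly one vertex in each of P, Q and S.

**First we show that S contains P or Q.** This part follows the separator arguments of [13, 2]. Suppose S contains neither. Let L be the component of G−S containing P∖S, and let R = V(G)∖(L ∪ S). Then R contains Q∖S.

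Each s ∈ S has a neighbour in R: its successor on its path or, if s ∈ Q, a vertex of Q∖S. Likewise it has a neighbour in L. By claw-freeness, its neighbours in L form a clique, as do its neighbours in R.

Let G_L be G[L ∪ S] with S made into a clique. It is connected and claw-free. It is a minor of G, by contracting the segments of the paths from S to Q. It is also tame: attach a new five-vertex path with one end complete to S.

By minimality, G_L is q-colourable. So is the analogous graph G_R. The two colourings can be made to agree on the clique S, which q-colours G, a contradiction.

**Next we replace each side by a clique.** By symmetry assume P ⊆ S. Then every vertex of P starts one of the paths. No edge of these paths lies inside P or Q. So G[Vᵢ] contains |Aᵢ| disjoint Aᵢ–Bᵢ paths, for i = 1,2.

Let G₁ be G[V₀ ∪ V₁ ∪ A₂] with A₂ made complete to B₁. Contracting the paths in V₂ shows that G₁ is a minor of G. It is connected and has fewer vertices than G.

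The graph G₁ is claw-free. Indeed, a vertex of A₁ has a neighbour in A₂, so its neighbours in V₁∖A₁ form a clique. The same holds for B₁, using B₂. Thus each vertex of V₀ ∪ A₁ ∪ B₁ ∪ A₂ has a neighbourhood in G₁ covered by two cliques. All other neighbourhoods are unchanged.

If α(G₁) ≥ 3, then G₁ is tame. Otherwise V₁∖(A₁ ∪ B₁) is a clique, being anticomplete to A₂, and G₁ is three-cliqued. By minimality or Theorem 8, G₁ is q-colourable. So is the graph G₂ defined with the indices interchanged.

**Finally we combine the colourings.** Put v₀ = |V₀|, aᵢ = |Aᵢ| and bᵢ = |Bᵢ|. In a q-colouring of Gᵢ, let rᵢ colours occur on both Aᵢ and Bᵢ. Counting colours gives

v₀ + a₂ + (a₁+b₁−r₁) ≤ q,

v₀ + a₁ + (a₂+b₂−r₂) ≤ q.

Keep the colouring of V₀ ∪ V₁ from G₁. Let T_A be the set of colours absent from V₀ ∪ A₁, and T_B the set absent from V₀ ∪ B₁.

We want to permute the colours of V₂, taken from G₂, so that classes meeting A₂ receive colours in T_A and classes meeting B₂ receive colours in T_B. By Hall's theorem, the following four inequalities suffice:

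- |T_A ∩ T_B| = q − v₀ − (a₁+b₁−r₁) ≥ a₂ ≥ r₂;
- |T_A| = q − v₀ − a₁ ≥ a₂, since |P| ≤ q;
- |T_B| = q − v₀ − b₁ ≥ b₂, since |Q| ≤ q;
- |T_A ∪ T_B| = q − v₀ − r₁ ≥ q − v₀ − a₁ ≥ a₂+b₂−r₂.

So G is q-colourable, a contradiction.

### Step 3: the basic classes

By Theorem A, G is a thickening of a trigraph J in S₀ ∪ … ∪ S₇.

*Classes S₀, S₃, S₄, S₅, S₆.* The first two are excluded by (F3). A thickening of a member of S₄ or S₅ has a vertex whose neighbourhood is a clique. A thickening of a member of S₆ is three-cliqued.

*Class S₁.* Inflations of the icosahedron are excluded by Proposition 9. For the ten-vertex trigraphs, write Xᵢ for the bag of vᵢ. Lemma 4 applies with c ∈ X₂, W = X₂ ∪ X₃, U = X₁ and V = X₄, and gives h(G) ≥ k.

*Class S₂.* Again write Xᵢ for the bag of vᵢ. If v₇ is absent or strongly antiadjacent to v₈, then each vertex of X₈ has a clique as its neighbourhood. Otherwise G has a 2-join with

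V₀ = X₁₃, V₁ = X₇ ∪ X₈, A₁ = X₇, B₁ = X₈, A₂ = X₁ ∪ X₂, B₂ = X₄ ∪ X₅.

Here X₁₃ is empty if v₁₃ is absent. Both outcomes have been excluded.

*Class S₇.* Apply Lemma 7. If a vertex of J lies in every triad and in no semiadjacent pair, then Lemma 6, with W its bag, gives h(G) ≥ k.

So J has a hexagon u₁…u₆. Take indices modulo 6, and let Xᵢ be the bag of uᵢ. Choose xᵢ ∈ Xᵢ, subject to the following rule. If two vertices uᵢ, uⱼ of the hexagon are semiadjacent, they lie in the same one of its two triads. Their bags form a reduced pair, with nonempty subsets U′ ⊆ Xᵢ and V′ ⊆ Xⱼ. We may assume V′ ≠ Xⱼ. Choose xᵢ ∈ U′ and xⱼ ∈ Xⱼ∖V′.

Then H = {x₁,…,x₆} is a hexagon of G. By minimality, G−H has a model 𝓜 of order k−2.

Let Mᵢ be the set of vertices of G−H adjacent to neither xᵢ₊₂ nor xᵢ₊₄. By Lemma 7, Mᵢ ⊆ Xᵢ. If i and j are distinct and not consecutive, then Mᵢ is anticomplete to Mⱼ. For strongly antiadjacent uᵢ, uⱼ this is immediate. For a semiadjacent pair as above, it holds because Mⱼ ⊆ Xⱼ∖V′.

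Since branch sets touch, the indices i for which Mᵢ contains a branch set all lie in one pair of consecutive indices. So for some i, neither Mᵢ nor Mᵢ₊₃ contains a branch set. The two paths

xᵢ₊₂ xᵢ₊₃ xᵢ₊₄ and xᵢ₋₁ xᵢ xᵢ₊₁

then touch each other and every branch set of 𝓜. This gives a model of order k, the final contradiction. ∎
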